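\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}
\usepackage[leqno]{amsmath}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Partitioning all but a few elements\\ into common independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the ground set $E$ of two matroids can be covered by $k$ independent sets of each. Aharoni and Berger conjectured that it can then be covered by $k+1$ common independent sets. This predicts that $k$ common independent sets can be chosen to miss at most $|E|/(k+1)$ elements. We prove the prediction up to a constant factor for every $k$ and every pair of matroids: fewer than $48|E|/k$ elements have to be missed. The order of magnitude is optimal. The proof uses the Borsuk--Ulam theorem to charge the lost elements to newly created tight sets, of which there are few altogether.

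We also disprove the conjecture of B\'erczi and Schwarcz that the circuits in the union of two bases can be covered by a path. For binary matroids of rank $r$, a graph covering these circuits may need $r^{2-o(1)}$ edges.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We follow the terminology of \cite{oxley,schrijver}, and all matroids to be covered are loopless. The \textbf{covering number} $\beta(M)$ of a matroid $M$ on $E$ is the least number of independent sets whose union is $E$, and $M$ is \textbf{$k$-coverable} if $\beta(M)\le k$. For two matroids on $E$, we write $\beta(M_1\cap M_2)$ for the least number of common independent sets whose union is $E$.

The first parameter is described by a min-max formula. The second is hard to compute \cite{complexity}, and special cases of it encode Rota's basis conjecture and Woodall's conjecture on dijoins. Nevertheless, it is believed to be almost determined by the first. The following is the main case of a conjecture of Aharoni and Berger \cite{ab,abz}.

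\begin{conj}[Aharoni and Berger]\label{conj:ab}
If $M_1$ and $M_2$ are $k$-coverable matroids on the same ground set, then $\beta(M_1\cap M_2)\le k+1$.
\end{conj}

Aharoni and Berger \cite{ab} proved the bound $2k$, which Berger and Guo \cite{bg} refined to $\beta(M_1)+\beta(M_2)$. The conjecture holds for $k=2$ \cite{abz}. Montgomery and Sauermann \cite{ms} obtained an asymptotically tight cover in the setting of Rota's conjecture. For arbitrary matroids, Arndt, Moseley, Pruhs, Swamy and Zlatin \cite{ampsz} found a cover by $(1+\eps)k$ sets when $k$ is large in terms of $\eps$ and $|E|$.

Exact results need structural assumptions. Davies and McDiarmid \cite{dm} showed that $k$ sets suffice when both matroids are strongly base orderable. They partition $E$ into $k$ bases of each matroid so that the two partitions agree on as many elements as possible, and prove that the partitions coincide. B\'erczi and Schwarcz \cite{bs} extended this argument to a larger class. To reach all matroids, they suggested replacing a matroid by a sparse graph. A graph on $E$ \textbf{covers} a circuit if the circuit contains both ends of some edge.

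\begin{conj}[B\'erczi and Schwarcz]\label{conj:path}
For any two bases $A$ and $B$ of a matroid, some path alternating between $A\setminus B$ and $B\setminus A$ covers all circuits contained in $A\cup B$.
\end{conj}

They proved this for graphic matroids, paving matroids and spikes, and deduced new cases of Conjecture~\ref{conj:ab}. They also asked whether the circuits of every rank-$r$ matroid $M$ can be covered by $f(\beta(M))\cdot r$ edges for some function $f$.

\paragraph{Our contribution.}
We ask how much of the Davies--McDiarmid theorem survives with no assumption on the matroids. If Conjecture~\ref{conj:ab} holds, then discarding the smallest of the $k+1$ sets leaves at most $|E|/(k+1)$ elements uncovered. Our main result establishes this unconditionally, up to a constant factor.

\begin{thm}\label{thm:main}
Let $M_1$ and $M_2$ be $k$-coverable matroids on a nonempty set $E$. Then there are $k$ common independent sets that leave fewer than $48|E|/k$ elements uncovered.
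\end{thm}

The uncovered fraction depends on $k$ only, and for every $k\ge2$ it can be as large as $1/(3k)$. Equivalently, a $k$-colouring loses only a bounded number of elements per unit of rank, however large $k$ is. The proof is given in Section~\ref{sec:almost}. It also shows that the additive error in Conjecture~\ref{conj:ab} is bounded by a linear function of the rank alone. It does not settle the conjecture itself.

In Section~\ref{sec:graphs} we show that sparse graphs cannot lead to such results for all matroids. The following theorem disproves Conjecture~\ref{conj:path} and its weaker variants in \cite{bs}, and gives a negative answer to the question above.

\begin{thm}\label{thm:graphs}
For every $\eps>0$ there are binary matroids of arbitrarily large rank $r$, each the disjoint union of two bases, whose circuits cannot be covered by fewer than $r^{2-\eps}$ edges.
\end{thm}

\section{Relaxing the cover: partitions that almost coincide}
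\label{sec:almost}

We construct a partition into bases for each matroid, removing one basis from both at a time. The two removed bases may differ, but their difference will be bounded by the number of new tight sets that their removal creates. Tight sets stay tight, and a chain of them is no longer than the rank. This bounds the total difference independently of $k$.

The proof borrows several ideas. Refining a matroid along tight sets is the basis of the rounding method of Linhares, Olver, Swamy and Zenklusen \cite{losz}. Cutting alternating paths with the theorem of Stromquist and Woodall \cite{sw} was used for budgeted matchings by Grandoni, Ravi, Singh and Zenklusen \cite{grsz}. We parametrize sign patterns by a sphere as in the Hobby--Rice theorem and necklace splitting \cite{matousek}, and round one binary digit at a time as in \cite{lsv}. Our situation differs from necklace splitting in that there are exponentially many constraints, and we can pay only for those that become tight.

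\subsection{Tight sets}

We write $\chi_X$ for the characteristic vector of $X$, $\one$ for $\chi_E$, and $z(X)$ for $\sum_{e\in X}z(e)$. The \textbf{base polyhedron} of a submodular function $f$ with $f(\emptyset)=0$ is
\[
\{y\in\R^E\mid y(E)=f(E),\ y(X)\le f(X)\text{ for all }X\subseteq E\}.
\]
For the rank function of a matroid $M$ this is the convex hull $P(M)$ of the bases. We use two classical results, see \cite{schrijver}.

\begin{thm}[Edmonds]\label{thm:edmonds}\mbox{}
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item\label{it:cover} A matroid with rank function $\rho$ is $k$-coverable if and only if $|X|\le k\rho(X)$ for all $X\subseteq E$.
\item\label{it:integral} The intersection of the base polyhedra of two integer-valued submodular functions has integral vertices.
\end{enumerate}
\end{thm}

Let $M$ have rank function $\rho$ and rank $r\ge1$. Let $\kappa$ be a positive integer, and let $z\in\kappa P(M)$ have support $S$. A set $X\subseteq E$ is \textbf{$z$-tight} if $z(X)=\kappa\rho(X)$. By submodularity, the $z$-tight sets are closed under union and intersection. If $X$ is $z$-tight, then $X\cap S$ is $z$-tight and has the same rank.

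Take a maximal chain $\emptyset=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_c=S$ of $z$-tight sets. We call the sets $X_j\setminus X_{j-1}$ the \textbf{blocks} of $z$ and denote their number by $c(z)$. The following facts are standard.

\begin{enumerate}[label=(T\arabic*)]\itemsep0em
\item\label{t:span} Every $z$-tight set meets $S$ in a union of blocks, as otherwise the chain could be refined. Hence $c(z)$ is the dimension of the space $U(z)$ spanned by the vectors $\chi_{X\cap S}$ with $X$ being $z$-tight.
\item\label{t:mono} The number $c(z)$ is the maximum length of a chain of $z$-tight sets with distinct positive ranks. Thus $1\le c(z)\le r$, and $c(z')\ge c(z)$ whenever every $z$-tight set is $z'$-tight. In particular, $c$ is upper semicontinuous on $\kappa P(M)$.
\item\label{t:face} The smallest face of $\kappa P(M)$ containing $z$ consists of the vectors that vanish outside $S$ and lie in $\kappa P((M|X_j)/X_{j-1})$ on the $j$th block, for every $j$. Its directions are the vectors that vanish outside $S$ and sum to zero on each block.
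\end{enumerate}

Call $M$ \textbf{$k$-decomposable} if $E$ is the disjoint union of $k$ bases. In this case $\one\in kP(M)$, and we set $t(M)\coloneqq c(\one)$. Thus $1\le t(M)\le r$.

\subsection{A topological lemma}

The Borsuk--Ulam theorem states that every continuous odd map from the sphere $S^m$ to $\R^m$ has a zero, see \cite{matousek}. We need a version for an unlimited number of inequalities.

\begin{lem}\label{lem:bu}
Let $u\colon S^m\to\R^n$ be continuous and odd, let $a_1,\dots,a_N\in\R^n$, and let $s_1,\dots,s_N\ge0$. Then there are $x\in S^m$ and $\lambda\in[0,1]$ such that $v=\lambda u(x)$ satisfies $|a_j\cdot v|\le s_j$ for all $j$, and one of the following holds:
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item\label{it:full} $\lambda=1$;
\item\label{it:many} the vectors $a_j$ with $|a_j\cdot v|=s_j$ span a space of dimension at least $m+1$.
\end{enumerate}
\end{lem}
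\begin{proof}
It suffices to treat positive $s_j$. The general case follows by applying this one to $s_j+\delta$, letting $\delta\to0$, and passing to a subsequence along which $x$ and $\lambda$ converge and the set of equalities is constant. After scaling, we may assume that $s_j=1$ for all $j$.

Let $\gamma(x)\coloneqq\max_j|a_j\cdot u(x)|$. If $\gamma(x)\le1$ for some $x$, then \ref{it:full} holds. So assume that $\gamma>1$ everywhere. If for some $x$ the vectors $a_j$ attaining the maximum have rank at least $m+1$, then \ref{it:many} holds with $\lambda=1/\gamma(x)$.

Suppose that this never happens. By compactness, there is $\eta>0$ such that for every $x$ the vectors $a_j$ with $|a_j\cdot u(x)|>\gamma(x)-\eta$ have rank at most $m$. Define
\[
\Phi(x)\coloneqq\sum_{j=1}^N\max\bigl\{0,\ |a_j\cdot u(x)|-\gamma(x)+\eta\bigr\}\,\bigl(a_j\cdot u(x)\bigr)\,a_j .
\]
This map is continuous and odd. It has no zero, since $\Phi(x)\cdot u(x)>0$. Its image lies in a finite union of subspaces of dimension at most $m$, and a generic linear map $\Lambda\colon\R^n\to\R^m$ is injective on each of them. Then $\Lambda\circ\Phi$ contradicts the Borsuk--Ulam theorem.
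\end{proof}

\subsection{Removing one basis}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:step}
Let $k\ge2$, and let $M_1$ and $M_2$ be $k$-decomposable matroids of rank $r\ge1$ on $E$. Then there are bases $B_1$ of $M_1$ and $B_2$ of $M_2$ such that $M_i\backslash B_i$ is $(k-1)$-decomposable of rank $r$ for $i=1,2$, and
\[
|B_1\triangle B_2|\le 24\sum_{i=1}^2\bigl(t(M_i\backslash B_i)-t(M_i)\bigr).
\]
\end{lem}
\begin{proof}
Let $\rho_i$ be the rank function of $M_i$, and put $t_0\coloneqq t(M_1)+t(M_2)$. Define
\[
Q_i\coloneqq\{y\in P(M_i)\mid \one-y\in(k-1)P(M_i)\}.
\]
The second condition says that $y$ lies in the base polyhedron of the submodular function $X\mapsto|X|-(k-1)(r-\rho_i(E\setminus X))$. By Theorem~\ref{thm:edmonds}, the vertices of $Q_i$ are therefore vectors $\chi_B$, where $B$ is a basis and $E\setminus B$ is the union of $k-1$ disjoint bases of $M_i$. For such a vertex we have $c(\one-\chi_B)=t(M_i\backslash B)$. Throughout, tightness for a vector with index $i$ refers to $M_i$.

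\medskip\noindent\textbf{Step 1: an extremal pair.}
For $y=(y_1,y_2)\in Q_1\times Q_2$, let
\[
p(y)\coloneqq c(\one-y_1)+c(\one-y_2)-t_0,\qquad \Psi(y)\coloneqq12\,p(y)-\|y_1-y_2\|_1 .
\]
Let $D(y)$ be the space of pairs $d=(d_1,d_2)$ such that $d_i$ is a direction of the smallest face of $P(M_i)$ containing $y_i$, and $d_1(e)=d_2(e)$ whenever $y_1(e)=y_2(e)$. Let $N(y)$ be the subspace of $D(y)$ in which $d_i$ also sums to zero on every block of $\one-y_i$. For $d\in N(y)$, the vector $d_i$ is a direction of the smallest face of $Q_i$ containing $y_i$. Here we use that an element with $y_i(e)=1$ is a block of $y_i$ by itself, so that $d_i(e)=0$.

The function $\Psi$ attains its maximum by \ref{t:mono}. Fix a maximizer $y$ for which $\dim N(y)$ is smallest, and write $p\coloneqq p(y)$. Since $\Psi(\one/k,\one/k)=0$, we have
\begin{equation}\label{eq:start}
\|y_1-y_2\|_1\le12p .
\end{equation}

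We claim that $N(y)=\{0\}$. Otherwise take a nonzero $d\in N(y)$ and consider $y+\lambda d$. For small $|\lambda|$, the value of $p(\cdot)$ does not decrease and the distance between the two coordinates is an affine function of $\lambda$. By maximality, this distance is constant. Increase $\lambda$ until the pair reaches a smaller face of $Q_1\times Q_2$ or its coordinates agree on a new element. The resulting pair is a maximizer whose space $N$ is a subspace of $N(y)$ not containing $d$. This contradicts the choice of $y$.

Let $S_i$ be the support of $\one-y_i$, and let $U\coloneqq U(\one-y_1)\oplus U(\one-y_2)$. Then $\dim U=t_0+p$. If $|X|=k\rho_i(X)$, then $X$ is both $y_i$-tight and $(\one-y_i)$-tight. The corresponding vectors $\chi_{X\cap S_i}$, for $i=1,2$, span a subspace $U_0\subseteq U$. A chain of such sets with distinct positive ranks gives linearly independent vectors, so $\dim U_0\ge t_0$. Moreover, by \ref{t:face},
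\begin{equation}\label{eq:orth}
\text{$U_0$ is orthogonal to every $(d_1,d_2)$ such that $d_i$ is a direction at $y_i$ in $P(M_i)$,}
\end{equation}
where a direction at $y_i$ means a direction of the smallest face containing $y_i$. Thus $N(y)$ is cut out of $D(y)$ by at most $p$ linear equations, and so
\begin{equation}\label{eq:dim}
\dim D(y)\le p .
\end{equation}

\medskip\noindent\textbf{Step 2: paths.}
Every block of $y_i$ is either a singleton of value $1$, or consists of at least two elements of fractional value. Form a bipartite graph whose nodes are the fractional blocks of $y_1$ on one side and those of $y_2$ on the other. An element $e$ with $0<y_1(e)=y_2(e)<1$ is an edge joining its two blocks. If $y_1(e)\ne y_2(e)$, then for each $i$ with $0<y_i(e)<1$ we attach a half-edge labelled $e$ to the block of $y_i$ containing $e$. The degree of a node equals its size, so it is at least two.

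Suppose that there are $\nu$ nodes, $a$ edges and $h$ half-edges, and that $q$ components are cycles without half-edges. The space $D(y)$ consists of the weightings of the edges and half-edges that sum to zero at every node. These equations are linearly dependent on each of the $q$ cycles, because the graph is bipartite. Hence \eqref{eq:dim} gives $a+h-\nu+q\le p$. As the degrees sum to $2a+h$, this reads
\[
\sum_{K\text{ node}}(|K|-2)+h+2q\le2p .
\]
Let $Z\subseteq E$ consist of the labels of the half-edges, the edges at nodes of degree at least three, and one edge from each of the $q$ cycles. Since $|K|\le3(|K|-2)$ for $|K|\ge3$, we obtain
\begin{equation}\label{eq:Z}
|Z|\le6p .
\end{equation}

Call the nodes of degree two \textbf{beads} and the edges outside $Z$ \textbf{links}. The beads and links form disjoint paths. An element that is neither a link nor in $Z$ is integral in both $y_1$ and $y_2$.

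Write the beads of a path in order as $\{e_0,e_1\},\{e_1,e_2\},\dots,\{e_{\ell-1},e_\ell\}$, where $e_1,\dots,e_{\ell-1}$ are its links. In each bead, mark the element with even subscript. \textbf{Giving the value $\xi$} to a bead of $y_i$ means setting $y_i$ to $\xi$ on its marked element and to $1-\xi$ on the other one. By \ref{t:face}, giving arbitrary values in $[0,1]$ to the beads keeps $y_i$ in $P(M_i)$. If two consecutive beads have values $\xi$ and $\xi'$, then the two vectors differ by $|\xi-\xi'|$ on the link between them. In the pair $y$, all beads of a path have the same value, which lies in $(0,1)$.

Concatenate the paths and number the beads $1,\dots,n$ in this order. If there are no beads, then Step 3 is vacuous and we use $y$ itself in Step 4. Let $\eps\coloneqq1/(3|E|)$. Write the value of bead $j$ as $(1-\eps)\alpha_j+\eps w_j$, where $\alpha_j\in[0,1]$ is a dyadic rational, $0<w_j<1$, and both numbers are constant along each path. This is possible by taking $\alpha_j$ close enough to the value.

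For a step function $g\colon[0,n]\to[0,1]$, let $\bar g_j\coloneqq\int_{j-1}^jg$. Let $y(g)=(y_1(g),y_2(g))$ be the pair obtained from $y$ by giving the value $(1-\eps)\bar g_j+\eps w_j$ to bead $j$, for every $j$. These values lie in $(0,1)$, so the support of $\one-y_i(g)$ is always $S_i$.

Let $V(g)$ be the sum of the absolute values of the jumps of $g$ in $(0,n)$, ignoring the integer points that separate two different paths. Choose $\theta_j\in(j-1,j)$ uniformly and independently. Then
\begin{equation}\label{eq:var}
\sum_{j}\mathbb E\,|g(\theta_j)-g(\theta_{j+1})|\le V(g),
\end{equation}
where the sum is over those $j$ for which beads $j$ and $j+1$ lie on the same path. In particular, the links contribute at most $V(g)$ to $\|y_1(g)-y_2(g)\|_1$. Together with \eqref{eq:Z}, this gives
\begin{equation}\label{eq:dist}
\|y_1(g)-y_2(g)\|_1\le\|y_1-y_2\|_1+6p+V(g).
\end{equation}

\medskip\noindent\textbf{Step 3: rounding the paths.}
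Call $g$ \textbf{admissible} if $y(g)\in Q_1\times Q_2$ and every $(\one-y_i)$-tight set is $(\one-y_i(g))$-tight for $i=1,2$. Put $m\coloneqq3p$. We prove the following statement by downward induction on $b\ge0$:
\begin{equation}\label{eq:claim}
\text{there is an admissible $g$ with values in $2^{-b}\mathbb Z$ and $V(g)\le2m\cdot2^{-b}$.}
\end{equation}
For large $b$, take the function equal to $\alpha_j$ on $(j-1,j)$. It satisfies $y(g)=y$ and $V(g)=0$.

Suppose that $g$ satisfies \eqref{eq:claim} for some $b\ge1$. Let $\Omega$ be the set where $g$ is an odd multiple of $2^{-b}$. For $x=(x_0,\dots,x_m)\in S^m$, divide $[0,n]$ into consecutive intervals of lengths $nx_0^2,\dots,nx_m^2$. Let $f_x$ be $2^{-b}\operatorname{sgn}(x_l)$ on the part of the $l$th interval lying in $\Omega$, and zero outside $\Omega$.

For $\lambda\in[0,1]$, both functions $g\pm\lambda f_x$ have values in $[0,1]$. At a point where $g$ jumps by $\delta$ and $\lambda f_x$ jumps by $\delta'$, the mean of their absolute jumps is $\max\{|\delta|,|\delta'|\}$. At a boundary point of $\Omega$ we have $|\delta|\ge2^{-b}\ge|\delta'|$. Apart from these points, $f_x$ has at most $m$ jumps, each of size $2\cdot2^{-b}$. Therefore
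\begin{equation}\label{eq:avg}
\frac{V(g+\lambda f_x)+V(g-\lambda f_x)}2\le V(g)+2m\cdot2^{-b}\le2m\cdot2^{-(b-1)} .
\end{equation}

The map $u(x)\coloneqq\bigl(\int_{j-1}^jf_x\bigr)_{j=1}^n$ is continuous and odd. For $v\in\R^n$, let $L(v)=(L_1(v),L_2(v))$ be the change of the pair caused by adding $(1-\eps)v_j$ to the value of bead $j$, for every $j$. The map $L$ is linear, and $y(g\pm\lambda f_x)=y(g)\pm L(\lambda u(x))$. For $i\in\{1,2\}$ and $X\subseteq E$, define $a_{i,X}\in\R^n$ and $s_{i,X}\ge0$ by
\[
a_{i,X}\cdot v=L_i(v)(X),\qquad s_{i,X}=(k-1)\rho_i(X)-(\one-y_i(g))(X).
\]
Apply Lemma~\ref{lem:bu} to these data. We obtain $x$, $\lambda$ and $v=\lambda u(x)$; put $g^\pm\coloneqq g\pm\lambda f_x$. The slack of $X$ at $\one-y_i(g^\pm)$ is $s_{i,X}\pm a_{i,X}\cdot v$. This is nonnegative, and it is zero if $s_{i,X}=0$. Hence $g^+$ and $g^-$ are admissible.

We show that alternative \ref{it:many} of the lemma is impossible. Let
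\[
U^\pm\coloneqq U(\one-y_1(g^\pm))\oplus U(\one-y_2(g^\pm)).
\]
By admissibility, $U^+\cap U^-\supseteq U$. If $|a_{i,X}\cdot v|=s_{i,X}$, then $X$ is tight for $\one-y_i(g^+)$ or for $\one-y_i(g^-)$. In that case $a_{i,X}$ lies in the image of $U^++U^-$ under the transpose of $L$. By \eqref{eq:orth}, this transpose vanishes on $U_0$. So \ref{it:many} would give $\dim(U^++U^-)\ge t_0+m+1$, and hence
\[
p(y(g^+))+p(y(g^-))=\dim(U^++U^-)+\dim(U^+\cap U^-)-2t_0\ge m+1+p=4p+1 .
\]
By \eqref{eq:avg}, the mean of $V(g^+)$ and $V(g^-)$ is at most $2m=6p$. Using \eqref{eq:dist}, we would get
\[
\frac{\Psi(y(g^+))+\Psi(y(g^-))}2\ge6(4p+1)-\|y_1-y_2\|_1-6p-6p=\Psi(y)+6,
\]
contradicting the maximality of $\Psi(y)$.

Thus $\lambda=1$, and both $g^+$ and $g^-$ have values in $2^{-(b-1)}\mathbb Z$. By \eqref{eq:avg}, one of them satisfies \eqref{eq:claim} for $b-1$. This completes the induction.

\medskip\noindent\textbf{Step 4: choosing the bases.}
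Take $g$ from \eqref{eq:claim} with $b=0$. It has values in $\{0,1\}$ and satisfies $V(g)\le6p$. Write $y_i(g)$ as a convex combination of vertices of $Q_i$, and choose a vertex $\chi_{B_i}$ at random according to the coefficients, independently for $i=1,2$. Every $(\one-y_i)$-tight set is tight for $\one-y_i(g)$, and hence for $\one-\chi_{B_i}$. By \ref{t:mono}, every outcome satisfies
\begin{equation}\label{eq:gain}
t(M_1\backslash B_1)+t(M_2\backslash B_2)-t_0\ge p .
\end{equation}

It remains to estimate the expectation of $|B_1\triangle B_2|$. The elements of $Z$ contribute at most $6p$ by \eqref{eq:Z}. The elements that are neither links nor in $Z$ have kept their integral values, so they contribute at most $12p$ by \eqref{eq:start}.

A link between beads of values $\xi$ and $\xi'$ lies in $B_1\triangle B_2$ with probability $\phi(\xi,\xi')\coloneqq\xi+\xi'-2\xi\xi'$. The function $\phi$ is $1$-Lipschitz in each variable on $[0,1]^2$, and the value of bead $j$ is within $\eps$ of $\bar g_j$. Since $g$ takes only the values $0$ and $1$, we have $\phi(\bar g_j,\bar g_{j+1})=\mathbb E|g(\theta_j)-g(\theta_{j+1})|$. By \eqref{eq:var}, the links contribute at most $6p+2\eps|E|<6p+1$.

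The expectation is therefore less than $24p+1$, so some outcome has $|B_1\triangle B_2|\le24p$. Together with \eqref{eq:gain}, this proves the lemma.
\end{proof}

\subsection{Partitions into bases}

Iterating Lemma~\ref{lem:step} gives an approximate Davies--McDiarmid theorem for arbitrary matroids.

\begin{thm}\label{thm:partitions}
Let $M_1$ and $M_2$ be $k$-decomposable matroids of rank $r\ge1$ on $E$. Then there are partitions $X_1,\dots,X_k$ and $Y_1,\dots,Y_k$ of $E$ into bases of $M_1$ and $M_2$, respectively, such that
\[
\sum_{j=1}^k|X_j\setminus Y_j|\le24\bigl(2r-t(M_1)-t(M_2)\bigr)\le48(r-1).
\]
\end{thm}
\begin{proof}
The second inequality follows from $t(M_i)\ge1$. We prove the first by induction on $k$. The sum counts the elements that have different indices in the two partitions. For $k=1$ it is zero, and the bound is nonnegative as $t(M_i)\le r$.

For $k\ge2$, take $B_1$ and $B_2$ from Lemma~\ref{lem:step} and set $X_k\coloneqq B_1$ and $Y_k\coloneqq B_2$. Choose a bijection $\varphi\colon E\setminus B_2\to E\setminus B_1$ that fixes every element outside $B_1\cup B_2$. Let $M_2'$ be the image of $M_2\backslash B_2$ under $\varphi$. The induction hypothesis applied to $M_1\backslash B_1$ and $M_2'$ gives partitions $X_1,\dots,X_{k-1}$ and $Y_1',\dots,Y_{k-1}'$ of $E\setminus B_1$. Put $Y_j\coloneqq\varphi^{-1}(Y_j')$ for $j<k$.

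An element that has different indices in the resulting partitions of $E$ either lies in $B_1\triangle B_2$, or lies outside $B_1\cup B_2$ and has different indices in the partitions of $E\setminus B_1$. The number of such elements is thus at most
\[
|B_1\triangle B_2|+24\bigl(2r-t(M_1\backslash B_1)-t(M_2\backslash B_2)\bigr)\le24\bigl(2r-t(M_1)-t(M_2)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r\coloneqq\lceil|E|/k\rceil$. Add the same $kr-|E|$ new elements to both matroids as coloops, and truncate both to rank $r$. By Theorem~\ref{thm:edmonds}\ref{it:cover}, the new matroids are $k$-coverable. As they have $kr$ elements, they are $k$-decomposable. Take the partitions given by Theorem~\ref{thm:partitions}. The sets $X_j\cap Y_j\cap E$ are independent in both $M_1$ and $M_2$, and they miss at most $48(r-1)<48|E|/k$ elements.
\end{proof}

\begin{rem}\label{rem:sharp}
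The order of the bound is optimal for every $k\ge2$, by a well-known example. Let $M_1$ be the graphic matroid of $K_4$, and let $M_2$ be the partition matroid whose classes are the three perfect matchings. Their common bases are the four stars. Fix a vertex, and add $k-2$ parallel copies of each edge at this vertex in both matroids. We obtain two $k$-decomposable matroids on $3k$ elements.

A cover by $k$ common independent sets would consist of $k$ disjoint stars. These would use each edge of the triangle avoiding the fixed vertex exactly once. This is impossible, since a star contains zero or two edges of that triangle. In a direct sum of copies of this example, any $k$ common independent sets therefore miss at least $|E|/(3k)$ elements.
\end{rem}

\subsection{Applications for packing and covering}

For arbitrary matroids $M_1$ and $M_2$ on $E$, let $\nu_k$ be the maximum size of a union of $k$ common independent sets. Let $\nu_k^*$ be the maximum size of a set that is $k$-coverable in both matroids. The first number is hard to compute already for $k=2$ \cite{complexity}. The second can be found in polynomial time by matroid union and matroid intersection \cite{schrijver}.

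\begin{cor}\label{cor:app}
Let $M_1$ and $M_2$ be matroids on $E$, and let $r\ge1$ be the smaller of their ranks.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item\label{it:approx} For every $k$, we have $(1-48/k)\,\nu_k^*\le\nu_k\le\nu_k^*$.
\item\label{it:covering} If both matroids are $k$-coverable, then $\beta(M_1\cap M_2)\le k+48(r-1)$.
\item\label{it:packing} If both matroids are $k$-decomposable, then they have at least $k-48(r-1)$ pairwise disjoint common bases.
\end{enumerate}
\end{cor}
\begin{proof}
For \ref{it:approx}, apply Theorem~\ref{thm:main} to a set attaining $\nu_k^*$. For \ref{it:covering}, note that $\lceil|E|/k\rceil\le r$. The proof of Theorem~\ref{thm:main} thus leaves at most $48(r-1)$ elements, and we cover these by singletons. For \ref{it:packing}, every index $j$ with $X_j\ne Y_j$ contributes at least one to the sum in Theorem~\ref{thm:partitions}.
\end{proof}

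\section{Covering the circuits: no sparse graph suffices}
\label{sec:graphs}

One edge cannot cover two circuits that share at most one element. To prove Theorem~\ref{thm:graphs}, we therefore look for a matroid of large rank with many such circuits. The lines of an affine space over a large field of characteristic two provide one. The rank estimate below comes from the work of Guo, Kopparty and Sudan \cite{gks} on lifted codes, and we include its short proof.

\begin{lem}\label{lem:lines}
Let $m\ge2$ and $\ell$ be integers with $2^\ell>m$. Let $s\ge\ell\,2^{m\ell}$ be a multiple of $\ell$, and let $q=2^s$. Then the characteristic vectors of the affine lines of $\F_q^m$ span a space of dimension at most $q^m/2$ over $\F_2$.
\end{lem}
\begin{proof}
The dimension is the same over $\F_q$. The monomials $x^a$ with $a\in\{0,\dots,q-1\}^m$ are linearly independent as functions on $\F_q^m$. It is enough to show that at least half of them sum to zero on every line.

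Call $a$ \textbf{good} if for some $h\in\{0,\ell,\dots,s-\ell\}$ the binary digits in positions $h,\dots,h+\ell-1$ vanish in all of $a_1,\dots,a_m$. The proportion of vectors that are not good is $(1-2^{-m\ell})^{s/\ell}\le1/e$.

Let $a$ be good. The restriction of $x^a$ to a line $\{u+\tau v\mid\tau\in\F_q\}$ is $\prod_i(u_i+\tau v_i)^{a_i}$. In characteristic two, this is a linear combination of powers $\tau^{b_1+\dots+b_m}$, where the nonzero binary digits of $b_i$ are among those of $a_i$. Such a power sums to zero over $\F_q$ unless $\sum_ib_i=w(q-1)$ for some $1\le w\le m$.

Suppose that this equality holds. Let $d_i$ be the residue of $b_i$ modulo $2^{h+\ell}$, so that $d_i\le2^h-1$. Since $2^{h+\ell}$ divides $q$, it divides $w+\sum_id_i$. But
\[
1\le w+\sum_id_i\le m2^h<2^{h+\ell},
\]
a contradiction. Hence $x^a$ sums to zero on every line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
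Choose $m\ge2$ with $2/m\le\eps$, take $q$ as in Lemma~\ref{lem:lines}, and put $n\coloneqq q^m$. Let $M$ be the binary matroid on $\F_q^m$ whose cycle space is spanned by the lines. Every line is dependent in $M$, and the rank $r$ of $M$ satisfies $n/2\le r\le n$.

The translations are automorphisms of $M$ and act transitively. Averaging a basis over them shows that $(r/n)\one\in P(M)$. Thus the rank function $\rho$ satisfies $|X|\le(n/r)\rho(X)\le2\rho(X)$ for every $X$. By Theorem~\ref{thm:edmonds}\ref{it:cover}, the ground set is the union of two bases $A$ and $B$. Adding a parallel copy of each element of $A\cap B$ gives a binary matroid of rank $r$ that is the disjoint union of two bases.

A graph covering its circuits has an edge inside every line, and distinct lines need distinct edges. The number of lines is
\[
q^{m-1}\cdot\frac{q^m-1}{q-1}\ge q^{2m-2}=n^{2-2/m}\ge r^{2-\eps}.
\]
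Since $q$ can be arbitrarily large, the theorem follows.
\end{proof}

\begin{rem}
A \textbf{reduction} of $M$ to a partition matroid is a partition of $E$ all of whose partial transversals are independent in $M$. B\'erczi, Schwarcz and Yamaguchi \cite{bsy} conjectured that there is always one with classes of size at most $2\beta(M)$. This was refuted in \cite{akko,lmp} using matroids of large covering number. The complete graphs on the classes of a reduction cover all circuits. Theorem~\ref{thm:graphs} therefore shows that classes of size $r^{1-o(1)}$ may be needed already when $\beta(M)=2$.
\end{rem}

\section{Conclusions}
\label{sec:conc}

Two $k$-coverable matroids always have $k$ common independent sets that miss only an $O(1/k)$ fraction of the ground set. This holds even though their circuits cannot in general be covered by a sparse graph.

Conjecture~\ref{conj:ab} remains open. Our argument controls the number of uncovered elements but not their position, and they might be concentrated in a flat of small rank. If they could be chosen to form a $C$-coverable set in both matroids, then the bound of \cite{ab} would give $\beta(M_1\cap M_2)\le k+2C$.

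\begin{qu}
Is there an absolute constant $C$ such that the set left uncovered in Theorem~\ref{thm:main} can be chosen to be $C$-coverable in both matroids?
\end{qu}

We made no attempt to optimize the constant $48$. By Remark~\ref{rem:sharp} it cannot go below $1/3$, while Conjecture~\ref{conj:ab} would give $1$.

\begin{qu}
What is the smallest constant that can replace $48$ in Theorem~\ref{thm:main}?
\end{qu}

Finally, Corollary~\ref{cor:app}\ref{it:approx} approximates the value $\nu_k$ efficiently, but the proof does not construct the sets.

\begin{qu}
Can $k$ common independent sets that miss $O(|E|/k)$ elements be found in polynomial time?
\end{qu}

\end{document}
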